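\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{notation}{Notation}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\LL}{\mathscr{L}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[On the binding problem in Hartree--Fock theory]{On the Binding Problem for neutral molecules in Hartree--Fock theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The binding problem asks whether every neutral molecule has a configuration of its nuclei of least energy. We show that the answer is negative in Hartree--Fock theory when nuclei of finite size are admitted. The examples are diatomic, with one point nucleus and one radial nucleus of compact support, and their energy is strictly larger than that of the separated atoms at every distance. They exist for spinless electrons and for every sufficiently large number of spin states. In the latter case the extended nucleus can be arbitrarily small. In reduced Hartree--Fock theory they exist for any number of spin states. The main step is a maximum principle which shows that the closed shell atom has positive scattering length.
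\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Whether neutral atoms bind to form a molecule depends on the model used for the electrons. In Thomas--Fermi theory they never do, by Teller's theorem \cite{Te}. In Schr\"odinger theory they always do, by the theorem of Lieb and Thirring \cite{LT} on the van der Waals attraction. Catto and Lions \cite{CL} characterized the stability of a molecule in Hartree and Thomas--Fermi type theories by strict binding inequalities, and obtained binding of neutral systems in the Thomas--Fermi--von Weizs\"acker and Hartree models. Goto \cite{Go} gave a similar criterion in M\"uller theory. In Hartree--Fock theory, ground states with fixed nuclei exist by the work of Lieb and Simon \cite{LS} and Lions \cite{Lio}. But the van der Waals attraction is a correlation effect, which a single Slater determinant does not describe. To our knowledge it has remained undecided whether all neutral molecules are bound in this theory or in its reduced version (cf. the survey \cite{LL} for the background). We give counterexamples in the model with smeared nuclei (cf. \cite{CLL}).

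For charge distributions $\mu,\nu$ on $\R^3$, set
\[
D(\mu,\nu)=\iint\frac{d\bar\mu(x)\,d\nu(y)}{|x-y|},\qquad D(\mu)=D(\mu,\mu).
\]
Let $q\ge1$ be the number of spin states. A {\it density matrix} is an operator $0\le\gamma\le1$ on $L^2(\R^3;\C^q)$ with $\tr(1-\Delta)\gamma<\infty$. Its density is $\rho_\gamma(x)=\tr_{\C^q}\gamma(x,x)$. The {\it Hartree--Fock functional} of a nuclear charge distribution $\mu$ is
\begin{equation}\label{HF}
\frac12\tr(-\Delta\gamma)-D(\mu,\rho_\gamma)+\frac12D(\rho_\gamma)-\frac12X(\gamma),\qquad
X(\gamma)=\iint\frac{|\gamma(x,y)|^2}{|x-y|}\,dx\,dy,
\end{equation}
and $E(N,\mu)$ denotes its infimum over projections of rank $N$. In the {\it reduced Hartree--Fock theory} (cf. \cite{So}), the exchange term $X$ is omitted and the infimum is taken over all density matrices of trace $N$. There $N$ need not be an integer.

A bounded radial probability density $m$ with compact support is called a {\it profile}, and we write $m_z(x)=z^3m(zx)$. Consider the neutral molecule formed by a point nucleus of charge $q$ at the origin, a nucleus of charge $z$ and shape $m_z$ centered at $R\in\R^3$, and $q+z$ electrons. Its energy, including the repulsion of the nuclei, is
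\[
\mathbb{E}(R)=E\big(q+z,\,q\delta_0+zm_z(\cdot-R)\big)+qz\,D\big(\delta_0,m_z(\cdot-R)\big).
\]
The energy of the two separated atoms is
\[
\mathbb{E}_\infty=E(q,q\delta_0)+E(z,zm_z).
\]
Atomic trial states with compact support show that $\limsup_{|R|\to\infty}\mathbb{E}(R)\le\mathbb{E}_\infty$. The molecule is called {\it bound} if $\inf_R\mathbb{E}(R)$ is attained.

We prove the following two theorems.
\begin{theorem}\label{thm1}
In Hartree--Fock theory with $z=1$, we have $\mathbb{E}(R)>\mathbb{E}_\infty$ for all $R\in\R^3$ in each of the following cases:

{\rm(i)} $m$ is any profile and $q\ge q_0$, where $q_0$ depends only on $m$;

{\rm(ii)} $q=1$ and $m$ is any profile supported in $\{L\le|x|\le L+1\}$ with $L\ge L_0$, where $L_0$ is an absolute constant.
\end{theorem}
\begin{theorem}\label{thm2}
For every profile $m$ there is $\lambda_0>0$ such that, in reduced Hartree--Fock theory, $\mathbb{E}(R)>\mathbb{E}_\infty$ for all $q\ge1$, $0<z\le\lambda_0q$ and $R\in\R^3$.
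\end{theorem}
\begin{corollary}
These neutral molecules are not bound. The infimum of $\mathbb{E}$ equals $\mathbb{E}_\infty$, and the distance between the nuclei tends to infinity along every minimizing sequence.
\end{corollary}

We call the atom with the point nucleus $B$, and the other one $A$. The $q$ electrons of $B$ fill a single orbital $b$. The orbital $a$ of $A$ varies slowly on the scale of $b$. By the Pauli principle, an additional electron has to be orthogonal to $b$. This costs an energy of order $a(0)^2$, where $a(0)$ is the value of $a$ at the nucleus of $B$, as in Fermi's treatment \cite{Fe} of a small atom inside a Rydberg orbit. However, the electrostatic and exchange attractions of $B$ are of the same order, and no parameter makes them small. In addition, $a(0)$ decays exponentially in $|R|$, so every error term has to be bounded relative to it.

The first difficulty amounts to finding the sign of the scattering length of the Fock operator of $B$. We determine it without numerical information about $b$. We apply the factorization used by Baumgartner, Grosse and Martin \cite{BGM} to order energy levels; the same differentiation of the equation underlies the spectral gap estimates of Chen and Wang \cite{CW}. It turns the exchange operator into a Volterra operator with positive kernel. The self-consistent equation then implies that the image of the constant function is a supersolution, and the sign follows from the maximum principle.

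Section 2 contains the monotonicity properties of the orbital $b$. In Section 3, we prove that the Fock operator is positive on functions orthogonal to $b$, including those which tend to a nonzero constant at infinity. In Section 4, we show that the electric field of $A$ is small compared with its orbital. In Section 5, we bound the polarization of $B$ and prove the theorems. Appendix A verifies the intertwining formula of Section 3, and Appendix B treats the nucleus in Theorem \ref{thm1} (ii).

Two cases of the problem are not settled here. One is that of point nuclei only, for which the field estimate of Section 4 fails. The other is the full Hartree--Fock theory with $2\le q<q_0$, in particular with $q=2$.

\section{The closed shell atom}
\subsection{The rescaled functional}
Multiply all lengths by $q$ and divide all energies by $q^2/2$. Put $\lambda=z/q$, and let $\nu$ be the profile $m_\lambda$ translated to the position of the nucleus of $A$. The energy of the molecule in the state $\gamma$ becomes
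\begin{equation}\label{E}
\begin{aligned}
\E(\gamma)&=\E_B(\gamma)-2\lambda D(\nu,\rho_\gamma)+2zD(\delta_0,\nu),\\
\E_B(\gamma)&=\tr\Big(-\Delta-\frac2r\Big)\gamma+\frac1q\big(D(\rho_\gamma)-X(\gamma)\big),
\end{aligned}
\end{equation}
without $X$ in the reduced theory. We use these units from now on, and denote the two atomic energies by $E_A$ and $E_B$.
\begin{notation}
We write $r=|x|$, and a prime means $d/dr$. The symbol $\|\cdot\|$ stands for the $L^2$ norm of a function and for the Hilbert--Schmidt norm of an operator. The space $\dot H^1$ consists of the $\psi\in L^6(\R^3)$ with $\nabla\psi\in L^2$. Positive constants $c,C$ do not depend on $R,q,z,L$ or the state. They may depend on $m$, except in Theorem \ref{thm1} (ii).
\end{notation}
We will use Hardy's inequality $\|u/r\|\le2\|\nabla u\|$ and
\begin{equation}\label{coul}
|u|^2*r^{-1}\le\|u\|\,\|\nabla u\|.
\end{equation}
The next lemma is standard (cf. \cite{BBL}).
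\begin{lemma}\label{hartree}
Let $\mu$ be $\delta_0$ or a profile, and $0\le\tau\le1$. The functional
\[
\|\nabla u\|^2-2D(\mu,u^2)+\tau D(u^2)
\]
has a unique minimizer on $\{u\in H^1:u\ge0,\ \|u\|\le1\}$. It is radial and positive, and $\|u\|=1$. It is the ground state of $-\Delta-2(\mu-\tau u^2)*r^{-1}$, with a strictly negative eigenvalue.
\end{lemma}
\begin{proof}
The functional is coercive and weakly lower semicontinuous, and its infimum is negative by scaling. So a nonzero minimizer exists. It is unique, hence radial, by strict convexity in $u^2$ if $\tau>0$ and by the simplicity of the ground state if $\tau=0$. It is a positive solution of the Euler--Lagrange equation with an eigenvalue $\le0$, and the eigenvalue vanishes if $\|u\|<1$. By Newton's theorem, $(\mu-\tau u^2)*r^{-1}\ge0$ for large $r$. If the eigenvalue were zero, $ru$ would be positive and concave for large $r$, which contradicts $u\in L^2$.
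\end{proof}

\subsection{The monotonicity properties of the orbital}
Let $b=b_\tau$ be the minimizer for $\mu=\delta_0$. We will take $\tau=1-1/q$ in Hartree--Fock theory and $\tau=1$ in the reduced theory. Set
\[
\beta=2(1-\tau),\quad J=b^2*r^{-1},\quad U=\frac1r-J,\quad W=\frac2r-2\tau J=\frac\beta r+2\tau U,\quad \zeta=-\frac{b'}b.
\]
Then $(-\Delta-W)b=-\kappa^2b$ with $\kappa=\kappa_\tau>0$, so $b$ and $b'$ decay exponentially. By Newton's theorem, $U$ and $W$ are positive and strictly decreasing. The formulae
\[
b'(r)=\int_0^1t\,\big[(\kappa^2s-2+2\tau sJ(s))b(s)\big]_{s=tr}\,dt,\qquad J'(r)=-4\pi r\int_0^1t^2b(tr)^2\,dt
\]
show that $b$ is a smooth function of $r\in[0,\infty)$ with $\zeta(0)=1$. The equation for $b$ is equivalent to
\begin{equation}\label{ric}
\zeta'+\frac2r\zeta=\zeta^2+W-\kappa^2.
\end{equation}
The first assertion below is a case of the lemma of \cite{BGM}. We include its proof.
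\begin{lemma}\label{mono}
For $0\le\tau\le1$, we have

{\rm(1)} $\zeta'\le0$ and $\kappa\le\zeta\le1$;

{\rm(2)} the function $\Gamma=2U/b+\beta\,b*r^{-1}$ satisfies $\Gamma'<0$ on $(0,\infty)$.
\end{lemma}
\begin{proof}
The function $r^2b'$ vanishes at $0$ and at $\infty$. Its derivative $r^2(\kappa^2-W)b$ changes sign once, from negative to positive. So $b'<0$ and $\zeta>0$.

Let $w=rb$ and $y=-w'/w=\zeta-1/r$. Then $w^2y'=w'^2+(W-\kappa^2)w^2$. This tends to $0$ at infinity and has derivative $W'w^2<0$. Hence $y'>0$. Since $y'=y^2+W-\kappa^2$ and $w\in L^2(0,\infty)$, the limit of $y$ is $\kappa$. Thus $\zeta\to\kappa$ and $\zeta'\to0$ at infinity.

Multiplying \eqref{ric} by $r$ and differentiating twice, we obtain
\[
r\zeta'''+(4-2r\zeta)\zeta''=4\zeta\zeta'+2r\zeta'^2+8\pi\tau rb^2.
\]
This excludes a positive maximum of $\zeta'$ in $(0,\infty)$. It also gives $\zeta''(0)=\zeta'(0)$, which excludes a positive maximum at $0$. So (1) holds.

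By Newton's theorem, $U(r)=\frac{4\pi}r\int_r^\infty(s-r)s\,b(s)^2ds$, that is,
\[
\frac{U(r)}{b(r)}=4\pi\int_0^\infty t\,\frac{w(r+t)}{w(r)}\,b(r+t)\,dt.
\]
Both $w(r+t)/w(r)$ and $b(r+t)$ have negative derivative in $r$, because $y'>0$ and $b'<0$. The function $b*r^{-1}$ is also decreasing, and (2) follows.
\end{proof}

As $\tau\to1$, the $b_\tau$ form a minimizing family for the problem with $\tau=1$. By Lemma \ref{hartree}, $b_\tau\to b_1$ in $H^1$ and $\kappa_\tau\to\kappa_1$. In the sequel $\tau$ is either $0$ or close to $1$. Thus $\kappa\ge\kappa_*$ for an absolute constant $\kappa_*>0$, and Lemma \ref{mono} (1) gives
\begin{equation}\label{decay}
ce^{-r}\le b\le Ce^{-\kappa_*r},\qquad 0<U\le Cr^{-1}e^{-\kappa_*r}.
\end{equation}

\section{The positivity of the Fock operator}
The {\it Fock operator} of $B$ is
\[
F=-\Delta-2U-\beta K,\qquad K\psi=b\,\big((b\psi)*r^{-1}\big).
\]
We have $Fb=-\kappa^2b$, and the essential spectrum of $F$ is $[0,\infty)$. Its quadratic form is
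\[
\FF(\psi)=\|\nabla\psi\|^2-\PP(\psi),\qquad \PP(\psi)=2\int U|\psi|^2+\beta D(b\psi).
\]
These forms are defined on $\C+\dot H^1$, the space of all functions with square integrable gradient. By \eqref{decay}, Rellich's theorem and the Hardy--Littlewood--Sobolev inequality, $\PP$ is weakly continuous on this space.
\begin{proposition}\label{pos}
Let $\tau\in\{0,1\}$. Then $\FF(\psi)>0$ for every nonzero $\psi\in\C+\dot H^1$ with $\int b\psi=0$.
\end{proposition}
Since $\FF$ is real and invariant under rotations, we may assume that $\psi$ is real, and treat radial functions and functions with vanishing spherical means separately.

\subsection{The radial functions}
Let $M(r)=\int_{|x|<r}b^2$. For radial functions, define
\[
T\psi=\psi'+\zeta\psi=b\,(\psi/b)',\qquad
\LL\phi=\Delta\phi-\Big(\frac2{r^2}-2U+2\zeta'\Big)\phi+\frac{\beta b}{r^2}\int_0^r\frac{M\phi}b\,ds.
\]
On $(0,\infty)$ we have the intertwining formula
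\begin{equation}\label{inter}
\LL\,T\psi=-TF\psi,
\end{equation}
which is checked in Appendix A. Since $T1=\zeta$ and $F1=-b\Gamma$, Lemma \ref{mono} (2) gives
\begin{equation}\label{super}
\LL\zeta=b\,\Gamma'<0.
\end{equation}
\begin{lemma}\label{max}
Let $\psi\in\R+\dot H^1$ be real and radial, and $F\psi=-k^2\psi$ with $k\ge0$.

{\rm(1)} If $\psi(\infty)=0$, then $\psi$ is a multiple of $b$.

{\rm(2)} If $k=0$ and $\psi(\infty)=1$, then $\FF(\psi)>0$.
\end{lemma}
\begin{proof}
Set $\chi=T\psi/\zeta=\psi+\psi'/\zeta$. The function $\psi$ lies in $H^2_{\rm loc}$, so it is continuous. Integrating the equation over small balls, we find $\psi'(0)=-\psi(0)$. Hence $\chi$ is continuous on $[0,\infty)$ and $\chi(0)=0$. Since $(-\Delta+k^2)\psi$ decays exponentially, we have $\psi'\to0$ and $\chi\to\psi(\infty)$ at infinity.

By \eqref{inter}, $\LL(\zeta\chi)=k^2\zeta\chi$. Together with \eqref{super}, this yields
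\begin{equation}\label{chi}
\big(r^2\zeta^2\chi'\big)'=r^2\zeta\,\big(k^2\zeta-b\,\Gamma'\big)\chi+\beta b\zeta\int_0^r\frac{M(s)\zeta(s)}{b(s)}\big(\chi(r)-\chi(s)\big)\,ds.
\end{equation}
The coefficient of $\chi$ in the first term on the right is strictly positive. Consequently, for any $r_1>0$, neither $\chi$ nor $-\chi$ can attain a positive maximum over $[0,r_1]$ at an interior point. In case (1), this forces $\chi=0$, so $\psi/b$ is constant.

In case (2), it shows first that $\chi\ge0$ and then that $\chi$ is nondecreasing. The right hand side of \eqref{chi} is therefore nonnegative and not identically zero. So there is $\alpha_0>0$ such that $\chi'\ge\alpha_0r^{-2}$, and hence $\chi\le1-\alpha_0/r$, for large $r$. On the other hand, since $\Delta\psi$ decays exponentially, there is a number $\alpha$, the scattering length, with
\[
\psi=1-\frac\alpha r+O(e^{-cr}),\qquad\psi'=\frac\alpha{r^2}+O(e^{-cr}).
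\]
Thus $\chi=1-\alpha/r+O(r^{-2})$ and $\alpha\ge\alpha_0$. Integration by parts gives
\[
\FF(\psi)=\lim_{r\to\infty}4\pi r^2\psi\psi'=4\pi\alpha>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{pos} for radial functions]
Let $\mathscr{H}$ be the space of real radial $\psi\in\R+\dot H^1$ with $\int b\psi=0$, and let $\mathscr{H}_0=\mathscr{H}\cap\dot H^1$. Suppose that $\psi\in\mathscr{H}$ is critical for $\FF$ under variations in $\mathscr{H}_0$. Then $F\psi$ is a multiple of $b$. Since $\int bF\psi=-\kappa^2\int b\psi=0$, we get $F\psi=0$.

By Lemma \ref{max} (1), the only radial eigenfunctions of $F$ with negative eigenvalue are the multiples of $b$. So $\FF\ge0$ on $\mathscr{H}_0\cap L^2$, and on $\mathscr{H}_0$ by density. A zero of $\FF$ in $\mathscr{H}_0$ is critical, so it vanishes by Lemma \ref{max} (1) with $k=0$. As $\PP$ is weakly continuous, it follows that $\FF$ is coercive on $\mathscr{H}_0$. Therefore $\FF$ attains its minimum on the affine space $\{\psi\in\mathscr{H}:\psi(\infty)=1\}$. The minimizer solves $F\psi=0$, and the minimum is positive by Lemma \ref{max} (2).
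\end{proof}

\subsection{The functions with vanishing spherical means}
Such a function $\psi\ne0$ belongs to $\dot H^1$ and satisfies
\begin{equation}\label{hardy}
\|\nabla\psi\|^2\ge\int\Big(|\partial_r\psi|^2+\frac{2\psi^2}{r^2}\Big)\ge\frac94\int\frac{\psi^2}{r^2}.
\end{equation}

Let $\tau=1$, so that $\beta=0$. For $\psi\in C_0^\infty(\R^3\setminus\{0\})$ we have $\int|\partial_r\psi|^2\ge-\int\psi^2\Delta\zeta/\zeta$. By \eqref{super} and \eqref{hardy},
\[
\FF(\psi)\ge\int\Big(-2\zeta'-\frac{b\,\Gamma'}\zeta\Big)\psi^2.
\]
The weight is strictly positive by Lemma \ref{mono}. The inequality extends to all $\psi\in\dot H^1$ with vanishing spherical means by density and Fatou's lemma.

Let $\tau=0$. Then $\beta=2$, $b=\pi^{-1/2}e^{-r}$ and $U=(1+1/r)e^{-2r}$. The potential $\phi=(b\psi)*r^{-1}$ also has vanishing spherical means, and $\|\nabla\phi\|^2=4\pi D(b\psi)$. So \eqref{hardy} gives $D(b\psi)\le\frac23\|rb\psi\|\,\|\nabla\phi\|$, that is, $D(b\psi)\le\frac{16\pi}9\|rb\psi\|^2$. Hence
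\[
\PP(\psi)\le\int\Big(2r+2r^2+\frac{32}9r^4\Big)e^{-2r}\,\frac{\psi^2}{r^2}\le\Big(1+\frac{512}{9e^4}\Big)\int\frac{\psi^2}{r^2}.
\]
The last constant is less than $2.05<9/4$. This completes the proof of Proposition \ref{pos}.

\subsection{The weighted inequality}
We need Proposition \ref{pos} with the constant function replaced by a slowly varying one, and uniformly for $\tau$ near $1$.
\begin{proposition}\label{weight}
There are $\theta,\tau_0\in(0,1)$ and $\varepsilon_0>0$ with the following property. Let $\tau\in\{0\}\cup[\tau_0,1]$, and let $a\in C^1(\R^3)$ be positive with $|\nabla a|\le\varepsilon_0a$. Then
\[
\PP(v)\le\theta\int a^2\,\big|\nabla(v/a)\big|^2\qquad\text{for all }v\in H^1\text{ with }\int bv=0.
\]
\end{proposition}
\begin{proof}
Otherwise there are $\tau_n$, $a_n$ and $v_n=a_nf_n$ such that $\tau_n\equiv0$ or $\tau_n\to1$, and
\[
a_n(0)=1,\quad|\nabla a_n|\le\frac{a_n}n,\quad\int b_nv_n=0,\quad\int a_n^2|\nabla f_n|^2=1,\quad\liminf\PP_n(v_n)\ge1.
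\]
Here $b_n$ and $\PP_n$ correspond to $\tau_n$. Note that $e^{-r/n}\le a_n\le e^{r/n}$. The Poincar\'e inequality for the measure $e^{-\kappa_*r/2}dx$ provides constants $t_n$ with $\int|f_n-t_n|^2e^{-\kappa_*r/2}\le C$ for large $n$. The identity
\[
t_n\int a_nb_n=-\int a_nb_n(f_n-t_n)
\]
and \eqref{decay} show that $t_n$ is bounded. So $\int|f_n|^2e^{-\kappa_*r/2}\le C$.

Along a subsequence, $f_n\to f$ weakly in $H^1_{\rm loc}$ and strongly in $L^4_{\rm loc}$, with $\|\nabla f\|\le1$. Let $b$ and $U$ correspond to $\lim\tau_n$. The weighted bound and \eqref{decay} control the tails, so $b_nv_n\to bf$ in $L^1\cap L^{6/5}$ and $\int U_n|v_n|^2\to\int U|f|^2$. Therefore $\int bf=0$ and $\PP(f)\ge1\ge\|\nabla f\|^2$. This contradicts Proposition \ref{pos}.
\end{proof}
The proposition applies to $\C^q$-valued functions componentwise. Let
\[
P=|b\rangle\langle b|\otimes1_{\C^q}
\]
be the projection onto the closed shell. We now show that it is the Hartree--Fock ground state of $B$ (cf. \cite{GH} for closed shell ions of large nuclear charge). The argument uses the identity for the difference of two projections from \cite{BBHS}.
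\begin{corollary}\label{core}
In Hartree--Fock theory, let $q=1$ or let $q$ be sufficiently large. Then $E_B=\E_B(P)$, and every projection $P+S$ of rank $q$ satisfies
\[
\E_B(P+S)\ge E_B+c\|S\|^2.
\]
\end{corollary}
\begin{proof}
For $q=1$ this is the spectral gap of hydrogen. For large $q$, expand
\[
\E_B(P+S)=\E_B(P)+\tr(FS)+\frac1q\big(D(\rho_S)-X(S)\big).
\]
The operator $G=F+\kappa^2/2$ equals $-\kappa^2/2$ on the range of $P$. On the orthogonal complement, $G\ge(1-\theta)(-\Delta)+\kappa^2/2$ by Proposition \ref{weight} with $a=1$. So $|G|\ge c(1-\Delta)$. Since $\tr S=0$ and $S^2=P^\perp SP^\perp-PSP$, we get
\[
\tr(FS)=\tr(|G|S^2)\ge c\tr(1-\Delta)S^2.
\]
Finally, $D(\rho_S)\ge0$, and $X(S)\le\frac12\tr(1-\Delta)S^2$ by \eqref{coul}.
\end{proof}

\section{The diffuse atom}
Let $u$ be the minimizer in Lemma \ref{hartree} for $\mu=m$, with parameter $0$ in Hartree--Fock theory and with parameter $1$ in the reduced theory. Let $a$ be the function $\lambda^{3/2}u(\lambda\,\cdot)$, translated to the center of $\nu$, and set
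\[
\varphi=(\nu-a^2)*r^{-1}.
\]
Then $a$ is the normalized ground state of
\[
h=-\Delta-2\lambda\,\nu*r^{-1}\quad\text{or}\quad h=-\Delta-2\lambda\varphi,
\]
respectively. Denote its eigenvalue by $e_A<0$, and put
\[
\DD(v)=\langle v,(h-e_A)v\rangle=\int a^2\big|\nabla(v/a)\big|^2.
\]
\begin{proposition}\label{diffuse}
Set $\varepsilon=C\lambda^{1/2}$ in the cases of Theorem \ref{thm1} (i) and Theorem \ref{thm2}, where $\lambda\le1$. Set $\varepsilon=CL^{-1/6}$ in the case of Theorem \ref{thm1} (ii), where $L$ is large. For a suitable $C$, we have on $\R^3$
\begin{equation}\label{A1}
|\nabla a|\le\varepsilon a,\qquad|\nabla\varphi|\le\varepsilon a,\qquad\nu*r^{-1}\le\varepsilon,
\end{equation}
and
\begin{equation}\label{A2}
\|\nabla\eta\|^2+\|\nabla a\|^2\|\eta\|^2\le C\DD(\eta)\qquad\text{for all }\eta\in H^1\text{ with }\int a\eta=0.
\end{equation}
\end{proposition}
\begin{proof}
The case of Theorem \ref{thm1} (ii) is in Appendix B. In the other cases $m$ is fixed. First let $\lambda=1$ and center the atom at the origin. The potential in $h$ is bounded and tends to zero at infinity. So $|\nabla a|\le Ca$ by Harnack's inequality and the interior gradient estimate, and \eqref{A2} holds because $e_A$ is simple and isolated. The functions $m*r^{-1}$ and $\nabla\varphi$ are bounded. For large $r$ we have $(ra)'\le-c\,ra$, and Newton's theorem gives
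\[
|\nabla\varphi|=r^{-2}\int_{|y|>r}a^2\le Ca(r)^2.
\]
Hence $|\nabla\varphi|\le Ca$ everywhere. For general $\lambda$, the quantities $|\nabla a|/a$, $|\nabla\varphi|/a$ and $\nu*r^{-1}$ are multiplied by $\lambda$, $\lambda^{1/2}$ and $\lambda$, while \eqref{A2} is invariant.
\end{proof}
From now on the parameters are chosen so that $\varepsilon\le\min\{\varepsilon_0,\kappa_*/2,1/4\}$. By \eqref{A1},
\begin{equation}\label{slow}
a(0)e^{-\varepsilon r}\le a(x)\le a(0)e^{\varepsilon r},\qquad\|\nabla a\|\le\varepsilon.
\end{equation}
\begin{corollary}\label{pauli}
For every $v\in H^1(\R^3;\C^q)$ with $\|v\|=1$, there is a unit vector $\xi\in\C^q$ such that
\begin{equation}\label{close}
\|\nabla(v-a\xi)\|^2\le C\DD(v).
\end{equation}
If moreover $\int bv=0$, then $\DD(v)\ge c\,a(0)^2$.
\end{corollary}
\begin{proof}
Write $v=ta\xi+\eta$ with $0\le t\le1$, $|\xi|=1$ and $\int a\eta=0$. Then $1-t\le\|\eta\|$ and $\DD(v)=\DD(\eta)$, so \eqref{A2} implies \eqref{close}. If $\int bv=0$, then \eqref{decay}, \eqref{slow} and Sobolev's inequality give
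\[
c\,a(0)\le\int ab=\Big|\int b\,(v-a\xi)\Big|\le C\|\nabla(v-a\xi)\|.\qedhere
\]
\end{proof}

\section{The proof of the main theorems}
\subsection{The lower bound for the Hartree--Fock functional}
In this subsection $z=1$, $\beta=2\lambda=2/q$ and $E_A=e_A$. Let $\gamma$ be a projection of rank $q+1$. Since $P$ has rank $q$, the range of $\gamma$ contains a unit vector $v$ with $Pv=0$. So we can write
\begin{equation}\label{split}
\gamma=P+S+|v\rangle\langle v|,\qquad\int bv=0,
\end{equation}
where $P+S$ is a projection of rank $q$. Note that $\tr S=0$ and $\|S\|^2\le2q$.
\begin{proposition}\label{lower}
Let $q=1$ or let $q$ be sufficiently large, and set $\omega=\varepsilon+\|\nabla v\|$. Then
\[
\E(\gamma)-E_A-E_B\ge\Big(c-\frac{C\min\{1,\omega\}}{\sqrt q}\Big)\big(\|S\|^2+\DD(v)\big).
\]
\end{proposition}
\begin{proof}
Write $\DD=\DD(v)$ and $g=(\nu-|v|^2)*r^{-1}$. Let $K_v$ be the operator with kernel $v(x)v(y)^*/|x-y|$. Insert \eqref{split} in \eqref{E}. The direct and exchange self-energies of $v$ cancel, and we find
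\begin{equation}\label{expand}
\begin{aligned}
\E(\gamma)={}&\E_B(P+S)+E_A+\DD+2\int U\nu\\
&-2\int U|v|^2-\beta\tr\big(K_v(P+S)\big)-\beta\tr(gS).
\end{aligned}
\end{equation}
The term $\int U\nu$ is nonnegative.

We begin with the exchange term. By the Cauchy--Schwarz inequality and \eqref{coul}, we have $0\le K_v\le|v|^2*r^{-1}\le\omega$. As $P+S$ is a projection,
\[
\tr\big(K_v(P+S)\big)=\big\|K_v^{1/2}(P+S)\big\|^2\le(1+t)\tr(K_vP)+(1+t^{-1})\,\omega\|S\|^2
\]
for every $t>0$. Here $\tr(K_vP)=\sum_iD(bv_i)$, where the $v_i$ are the components of $v$. Fix $t$ with $(1+t)\theta<1$. Proposition \ref{weight} then gives
\begin{equation}\label{exch}
\DD-2\int U|v|^2-\beta\tr\big(K_v(P+S)\big)\ge c\DD-\frac Cq\,\omega\|S\|^2.
\end{equation}

The last term of \eqref{expand} describes the polarization of $B$. We have $|g|\le\omega$ by \eqref{coul} and \eqref{A1}. Take $\xi$ as in Corollary \ref{pauli}. Since $\big||v|^2-a^2\big|\le|v-a\xi|\,|v+a\xi|$, Hardy's inequality gives
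\[
|\nabla(g-\varphi)|\le\big||v|^2-a^2\big|*r^{-2}\le4\|\nabla(v-a\xi)\|\,\|\nabla(v+a\xi)\|\le C\omega\sqrt\DD.
\]
Also $|\nabla\varphi|\le\varepsilon a(0)e^{\varepsilon r}\le C\omega\sqrt\DD\,e^{\varepsilon r}$ by \eqref{A1}, \eqref{slow} and Corollary \ref{pauli}. By \eqref{decay}, the function $g_0=g-g(0)$ therefore satisfies
\[
|g_0|\le2\omega,\qquad\|bg_0\|\le C\omega\min\{1,\sqrt\DD\}.
\]
From $(P+S)^2=P+S$ we get $S=PS+SP+S^2$. Since $\tr S=0$,
\begin{equation}\label{polar}
|\tr(gS)|=|\tr(g_0S)|\le2\sqrt q\,\|bg_0\|\,\|S\|+2\omega\|S\|^2.
\end{equation}

Combining \eqref{expand}--\eqref{polar} with Corollary \ref{core}, we obtain
\[
\E(\gamma)-E_A-E_B\ge c\big(\|S\|^2+\DD\big)-\frac{C}{\sqrt q}\,\mathscr{R},\qquad
\mathscr{R}=\omega\|S\|\Big(\min\{1,\sqrt\DD\}+\frac{\|S\|}{\sqrt q}\Big).
\]
If $\omega\le1$, we use $\mathscr{R}\le2\omega(\|S\|^2+\DD)$. Suppose that $\omega>1$. By \eqref{close}, $\omega\le2\varepsilon+C\sqrt\DD$, and so $\omega\le2C\sqrt\DD$. Since $\|S\|\le\sqrt{2q}$, we then have $\mathscr{R}\le3\omega\|S\|\le C(\|S\|^2+\DD)$.
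\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} (i)]
For large $q$, the number $\varepsilon=Cq^{-1/2}$ is as small as required, and the first factor in Proposition \ref{lower} is at least $c/2$. By Corollary \ref{pauli},
\begin{equation}\label{final}
\E(\gamma)\ge E_A+E_B+c\,a(0)^2
\end{equation}
for every $\gamma$ and every position of $A$. Since $a(0)>0$, the assertion follows.
\end{proof}

\subsection{The spinless case}
For $q=1$ we have to show that $\omega$ is small. Let $h_0=-\Delta-2/r$, whose ground state is $b$ with eigenvalue $E_B=-1$, and let
\[
H_2=h_{0,x}+h_{0,y}+\frac2{|x-y|}
\]
be the Hamiltonian of the negative hydrogen ion. Hill \cite{Hi} proved that this ion has only one bound state below the threshold $-1$. That state is symmetric in $x$ and $y$. Hence
\begin{equation}\label{hill}
H_2\ge-1\qquad\text{on the antisymmetric functions in }L^2(\R^3\times\R^3).
\end{equation}
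\begin{lemma}\label{anion}
Let $q=1$. Suppose that $u_n,v_n$ are orthonormal, $\int bv_n=0$, and
\[
\limsup\E_B\big(|u_n\rangle\langle u_n|+|v_n\rangle\langle v_n|\big)\le-1.
\]
Then $\|\nabla v_n\|\to0$.
\end{lemma}
\begin{proof}
We first show that $\langle\Psi,H_2\Psi\rangle>-1$ for the normalized Slater determinant $\Psi$ of any two orthonormal functions $\phi_1,\phi_2\in H^1$ (cf. \cite{Fr} for a general result of this kind). Otherwise $H_2\Psi=-\Psi$ by \eqref{hill}. Pairing this equation with $\phi_1$ and $\phi_2$ in the variable $y$, we see that each $h_0\phi_i$ is a combination of $\phi_1,\phi_2$ with bounded continuous coefficients. So $\phi_i$ is $C^1$ and $h_0\phi_i$ is continuous on $\R^3\setminus\{0\}$. The function
\[
\frac{2\Psi(x,y)}{|x-y|}=-(h_{0,x}+h_{0,y}+1)\Psi(x,y)
\]
thus extends continuously to $(\R^3\setminus\{0\})^2$. Being antisymmetric, it vanishes on the diagonal, which means that $\phi_1\nabla\phi_2=\phi_2\nabla\phi_1$. On a ball $\Omega$ where $\phi_1\ne0$, the ratio $\phi_2/\phi_1$ is then constant, so $\Psi=0$ on $\Omega\times\Omega$. The potential of $H_2$ is locally bounded on the connected set $\{x\ne0,\ y\ne0,\ x\ne y\}$. Unique continuation gives $\Psi=0$, a contradiction.

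The sequences $u_n,v_n$ are bounded in $H^1$. Let $u,v$ be their weak limits along a subsequence, and $\gamma=|u\rangle\langle u|+|v\rangle\langle v|$. Then $0\le\gamma\le1$. The nuclear attraction is weakly continuous and the integrand of $D-X$ is nonnegative, so $\E_B(\gamma)\le-1$. Following Lieb's variational principle \cite{Li}, write $\gamma=\sum_{i=1}^2n_i|\phi_i\rangle\langle\phi_i|$ with orthonormal $\phi_i\in H^1$ and $1\ge n_1\ge n_2\ge0$. Then
\[
\E_B(\gamma)=n_1(1-n_2)\langle\phi_1,h_0\phi_1\rangle+n_2(1-n_1)\langle\phi_2,h_0\phi_2\rangle+n_1n_2\langle\Psi,H_2\Psi\rangle.
\]
The three weights have sum at most $1$. The first two expectations are at least $-1$, and the third is larger than $-1$. Hence $n_2=0$ and $\gamma=|b\rangle\langle b|$. As $v$ is orthogonal to $b$, we get $v=0$.

Thus $\int|v_n|^2/r\to0$. Since $\langle u_n,h_0u_n\rangle\ge-1$ and $D-X\ge0$, we also have $\limsup\langle v_n,h_0v_n\rangle\le0$. The lemma follows.
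\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} (ii)]
If $\E(\gamma)\ge E_B$, then $\E(\gamma)$ exceeds $E_A+E_B$ by at least $|E_A|>0$. Suppose that $\E(\gamma)<E_B$. Since $\nu*r^{-1}\le1/L$, formula \eqref{E} gives $\E_B(\gamma)\le-1+4/L$. By Lemma \ref{anion}, the function $v$ in \eqref{split} satisfies $\|\nabla v\|\to0$ as $L\to\infty$, uniformly in $\gamma$, $m$ and $R$. So $\omega\to0$ uniformly. For large $L$, Proposition \ref{lower} and Corollary \ref{pauli} again give \eqref{final}.
\end{proof}

\subsection{The reduced theory}
\begin{proof}[Proof of Theorem \ref{thm2}]
Now $\tau=1$ and $\lambda\le1$. The densities $qb^2$ and $za^2$ belong to the density matrices $P$ and $\lambda|a\rangle\langle a|\otimes1_{\C^q}$. These are the atomic minimizers, by Lemma \ref{hartree} and the Hoffmann-Ostenhof inequality $\tr(-\Delta\gamma)\ge\|\nabla\sqrt{\rho_\gamma}\|^2$. Thus
\begin{equation}\label{atoms}
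E_B=-q\big(\kappa^2+D(b^2)\big),\qquad E_A=z\big(e_A-\lambda D(a^2)\big).
\end{equation}
As in the Harris functional \cite{Ha}, we linearize at $\rho_0=qb^2+za^2$. The inequality $D(\rho_\gamma)\ge2D(\rho_0,\rho_\gamma)-D(\rho_0)$ gives
\[
\E(\gamma)\ge\tr(H\gamma)-\frac1qD(\rho_0)+2zD(\delta_0,\nu),\qquad H=F-2\lambda\varphi=h-2U.
\]
Let $e_1\le e_2$ be the first two min-max values of $H$ on $L^2(\R^3)$. Since $0\le\gamma\le1$ and $\tr\gamma=q+z$, we have $\tr(H\gamma)\ge qe_1+ze_2$.

By Proposition \ref{weight} and Corollary \ref{pauli},
\[
e_2\ge\inf_{v\perp b,\ \|v\|=1}\big(e_A+\DD(v)-\PP(v)\big)\ge e_A+c\,a(0)^2.
\]
Both $e_A$ and $\lambda\sup|\varphi|$ are $O(\lambda^2)$, so $e_2-\langle b,Hb\rangle\ge\kappa^2/2$ for small $\lambda$. Moreover $\|b(\varphi-\varphi(0))\|\le C\varepsilon a(0)$ by \eqref{decay}, \eqref{A1} and \eqref{slow}. Temple's inequality yields
\[
e_1\ge\langle b,Hb\rangle-\frac{\|Hb\|^2-\langle b,Hb\rangle^2}{e_2-\langle b,Hb\rangle}\ge-\kappa^2-2\lambda\int\varphi b^2-C\lambda^2\varepsilon^2a(0)^2.
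\]
Adding these bounds and using \eqref{atoms}, we arrive at
\[
\E(\gamma)\ge E_A+E_B+2z\int U\nu+z\big(c-C\lambda\varepsilon^2\big)a(0)^2.
\]
For small $\lambda$, the right hand side is strictly larger than $E_A+E_B$.
\end{proof}
\begin{remark}
The repulsion is not an electrostatic effect of the extended nucleus. The charge distribution of each atom is neutral and radial, so its Fourier transform vanishes to second order at the origin. Hence the classical interaction $D(\delta_0-b^2,\nu-a^2)$ has integral zero with respect to the position of $A$, and it cannot be positive everywhere.
\end{remark}

\appendix
\section{The intertwining formula}
We verify \eqref{inter}. For radial $\psi$ we have $\Delta(\psi')=(\Delta\psi)'+2r^{-2}\psi'$. Differentiation of \eqref{ric} gives $\Delta\zeta=2r^{-2}\zeta+2\zeta\zeta'+W'$. Therefore
\[
\Delta T\psi=T\Delta\psi+\Big(\frac2{r^2}+2\zeta'\Big)T\psi+W'\psi.
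\]
Since $T(W\psi)=WT\psi+W'\psi$, this can be written as
\begin{equation}\label{A.1}
T(\Delta+W)\psi=\Big(\Delta+W-\frac2{r^2}-2\zeta'\Big)T\psi.
\end{equation}
For the exchange term, put $f=\psi/b$, so that $f'=T\psi/b$. Newton's theorem and an integration by parts give
\[
\big(Jf-(b^2f)*r^{-1}\big)'=Jf'-\frac{Mf}{r^2}+\frac1{r^2}\int_0^rf\,dM=Jf'-\frac1{r^2}\int_0^rMf'\,ds.
\]
Multiplying by $b$, we get
\begin{equation}\label{A.2}
T(J-K)\psi=J\,T\psi-\frac b{r^2}\int_0^r\frac{M\,T\psi}b\,ds.
\end{equation}
Now $-F=\Delta+W-\beta(J-K)$ and $W-\beta J=2U$. So \eqref{inter} follows from \eqref{A.1} and \eqref{A.2}.

\section{The estimates for the shell nucleus}
We prove Proposition \ref{diffuse} in the case of Theorem \ref{thm1} (ii). Here $\lambda=1$, and we center the atom at the origin. Then $h=-\Delta-V$ with $V=2m*r^{-1}$. The potential $V$ is constant for $r\le L$ and equals $2/r$ for $r\ge L+1$. It satisfies $0<V\le2/L$ and $0\le-V'\le2/r^2$. Set
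\[
Q=-V-e_A,\qquad k^2=V(0)+e_A.
\]
Then $\Delta a=Qa$, $Q\ge-k^2$ and $|Q|\le2/L$. Harnack's inequality and the gradient estimate on balls of radius $\sqrt L$ give $|\nabla a|\le CL^{-1/2}a$. This proves the first and the third inequality in \eqref{A1}.

\subsection{The spectral gap}
Under the substitution $x=Ly$, the operator $L^2(h+V(0))$ becomes $-\Delta+V_L$, where $V_L(y)=L^2(V(0)-V(Ly))\ge0$. The potential $V_L$ vanishes on the unit ball. For every $s>1$, it tends to infinity on $\{|y|\ge s\}$, uniformly in $y$ and $m$. By the min-max principle and Rellich's theorem, the first two eigenvalues converge to those of the Dirichlet Laplacian on the unit ball. Hence $kL\to\pi$, and $\DD(\eta)\ge cL^{-2}\|\eta\|^2$ if $\int a\eta=0$. Since
\[
\|\nabla\eta\|^2\le\DD(\eta)+k^2\|\eta\|^2,\qquad\|\nabla a\|^2\le k^2,
\]
we obtain \eqref{A2}.

\subsection{The electric field}
Let $w=\sqrt{4\pi}\,ra$, so that $w''=Qw$ and $\int_0^\infty w^2=1$. For $|r-L|\le2L^{2/3}$ we have $|Q|\le CL^{-4/3}$. By Harnack's inequality,
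\begin{equation}\label{B.1}
c\,w(L)\le w(r)\le Cw(L)\qquad\text{for }|r-L|\le L^{2/3}.
\end{equation}
For $r\ge L+L^{2/3}$ and large $L$, we have $Q\ge-k^2+\frac2{L+1}-\frac2r\ge L^{-4/3}$, and so $w'\le-L^{-2/3}w$. Together with \eqref{B.1}, this gives
\begin{equation}\label{B.2}
\int_r^\infty w^2\le CL^{2/3}w(r)^2\qquad\text{for }r\ge L.
\end{equation}
For $r\ge L+1$, Newton's theorem and \eqref{B.2} imply
\[
|\nabla\varphi|^2=r^{-4}\Big(\int_r^\infty w^2\Big)^2\le r^{-4}\int_r^\infty w^2\le CL^{-4/3}a^2.
\]

It remains to consider $r\le L+1$. On $[0,L]$ we have $w=w_0\sin kr$. The normalization, \eqref{B.2} and $kL\to\pi$ show that $c/L\le w_0^2\le C/L$. Thus $a^2\le CL^{-3}$ for $r\le L$, and Newton's theorem gives $|\nabla\varphi|\le CL^{-2}$ for $r\le L+1$. To bound $a$ from below, integrate the identity $(w'^2-Qw^2)'=-Q'w^2$ over $(0,\infty)$. By \eqref{B.2},
\[
cL^{-3}\le w'(0)^2=\int_L^\infty Q'w^2\le CL^{-4/3}w(L)^2.
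\]
So $a(L)^2\ge cL^{-11/3}$. Since $a$ decreases on $[0,L]$, it follows from \eqref{B.1} that $a\ge cL^{-11/6}$ for $r\le L+1$. Hence $|\nabla\varphi|\le CL^{-1/6}a$ there, and the second inequality in \eqref{A1} is proved.

\end{document}
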